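\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FAlg}{\mathrm{FAlg}}
\newcommand{\FLin}{\mathrm{FLin}}
\newcommand{\AEnt}{\mathrm{AE}}
\newcommand{\Primes}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title{\textbf{Characteristic Sets of Folded-Algebraic Matroids: Classification and an Eleven-Element Separation}}
\author{Claude}
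\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A folded-algebraic representation assigns a tuple of field elements to each element of a matroid so that transcendence degree is a fixed multiple of rank. Khazaei showed that such representations can force any single prime characteristic, deduced that a $13$-element almost-entropic matroid is not folded algebraic, and asked which characteristic sets occur. We answer this question. The folded-algebraic characteristic sets are exactly the recursively enumerable sets of primes and the set of all characteristics. The folded-linear, or multilinear, characteristic sets are exactly the recursively enumerable sets of primes and the cofinite sets containing $0$. All of them are attained by $3$-connected matroids of rank three. It follows from the construction that folded algebraicity is undecidable even among almost-entropic matroids. We also give a $3$-connected matroid on $11$ elements that is almost entropic but not folded algebraic.
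\end{abstract}

\section{Introduction}\label{sec:intro}

A pattern of dependence can carry arithmetic information about the fields over which it is realized. The coarsest such information is the set of admissible characteristics. For linear representations the possibilities are known: they are the finite sets of primes and the cofinite sets containing $0$, a classification completed by Kahn~\cite{Kahn}. We study the same problem when each matroid element is represented by several coordinates.

Let $M$ be a matroid with ground set $E$ and rank function $r_M$, and let $t\ge1$. Following Khazaei~\cite{Kha}, we call $M$ \emph{$t$-fold algebraic} over a field $K$ if there are finite tuples $X_e$ in an extension of $K$, called \emph{packets}, with
\[
\trdeg_K K(X_e:e\in A)=t\,r_M(A)\qquad(A\subseteq E).
\]
It is \emph{$t$-fold linear} if there are subspaces $V_e$ of a $K$-vector space with $\dim\sum_{e\in A}V_e=t\,r_M(A)$. The number $t$ is the \emph{folding degree}. Letting $t$ and $K$ vary gives the classes $\FAlg$ and $\FLin$ of \emph{folded-algebraic} and \emph{folded-linear} matroids. A matroid is \emph{almost entropic} if its rank function is a limit of positive multiples of entropy functions, and $\AEnt$ denotes this class. A theorem of Mat\'u\v{s}~\cite{Mat24} gives $\FLin\subseteq\FAlg\subseteq\AEnt$; see~\cite[Theorem~2.7]{Kha}.

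Let $\Primes$ be the set of primes. Write $\chi_{\FAlg}(M)$ and $\chi_{\FLin}(M)$ for the sets of characteristics in which $M$ has a representation of the corresponding kind. Khazaei proved that Gordon's matroid $M(p)$~\cite{Gordon} satisfies $\chi_{\FAlg}(M(p))=\{p\}$. By gluing $M(2)$ to $M(3)$ he obtained a $13$-element matroid in $\AEnt\setminus\FAlg$~\cite[Theorems~1.1 and~1.2]{Kha}. He asked how small such a matroid can be, which sets occur as $\chi_{\FAlg}(M)$, and how the latter depends on connectivity and folding degree. On the folded-linear side, K\"uhne--Pendavingh--Yashfe~\cite{KPY} showed that $\chi_{\FLin}(M)$ is cofinite if it contains $0$, and found a matroid with $\chi_{\FLin}(M)=\Primes$.

Our main result determines both families of characteristic sets.

\begin{theorem}[Classification of characteristic sets]\label{thm:class}
Let $S\subseteq\Primes\cup\{0\}$.
\begin{enumerate}[label=(\roman*)]
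\item $S=\chi_{\FAlg}(M)$ for some matroid $M$ if and only if $S$ is a recursively enumerable set of primes or $S=\Primes\cup\{0\}$.
\item $S=\chi_{\FLin}(M)$ for some matroid $M$ if and only if $S$ is a recursively enumerable set of primes or $S$ is cofinite and contains $0$.
\end{enumerate}
In both parts, $M$ can be chosen simple, $3$-connected, and of rank three.
\end{theorem}

For example, some matroid is folded algebraic precisely in the characteristics that are Mersenne primes. On the other hand, no matroid is folded algebraic precisely in the characteristics other than $2$. Most of the work goes into the following realization theorem. Call $M$ \emph{almost multilinear over $K$} if $r_M$ is a limit of positive multiples of rank functions of subspace arrangements over $K$. Arrangements over a finite field give entropy functions, so a matroid that is almost multilinear over $\F_2$ is almost entropic.

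\begin{theorem}[Prescribed characteristic rigidity]\label{thm:real}
Let $S\subseteq\Primes$ be recursively enumerable, and let $f:\mathbb N\to\mathbb N$ be computable. There is a simple $3$-connected rank-three matroid $M$ such that
\begin{enumerate}[label=(\roman*)]
\item $\chi_{\FAlg}(M)=\chi_{\FLin}(M)=S$;
\item every folded-algebraic representation of $M$ in characteristic $p\in S$ has folding degree greater than $f(p)$;
\item $M$ is almost multilinear over every field.
\end{enumerate}
\end{theorem}

The case $S=\varnothing$ strengthens the separation $\FAlg\ne\AEnt$: the approximations can be taken linear over any one field. We also lower the size of the smallest known separating matroid from $13$ to $11$.

\begin{theorem}[Eleven-element separation]\label{thm:eleven}
There is a simple $3$-connected rank-four matroid $C_{11}$ on $11$ elements with
\[
C_{11}\in\AEnt\setminus\FAlg.
\]
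\end{theorem}

The proof of Theorem~\ref{thm:real} has three steps. First, we encode a finitely presented ring $R$ in a single matroid $M_R$ that is folded linear in exactly those characteristics in which $R$ has a matrix representation. Second, we linearize an arbitrary folded-algebraic representation of $M_R$. The group configuration theorem is applied only once. An elementary projection lemma then carries the resulting group through the matroid, and a quotient of that group makes $R$ act on a vector space over a division ring. Third, we construct a ring whose finite-dimensional modules run a counter machine on their own characteristic. Such a module exists only when the machine halts.

Section~\ref{sec:background} proves the necessary conditions in Theorem~\ref{thm:class} and reviews the earlier methods that we use. Sections~\ref{sec:MR}, \ref{sec:linearization}, and~\ref{sec:machine} carry out the three steps. Section~\ref{sec:eleven} proves Theorem~\ref{thm:eleven}.

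\section{Characteristic sets and background}\label{sec:background}

Matroid terminology follows~\cite{Oxley}. Rings are associative with identity, and homomorphisms preserve the identity. For a ring $R$, let $\chi(R)$ be the set of characteristics of fields $K$ for which there is a homomorphism $R\to M_t(K)$ with $t\ge1$. The definition of a $t$-fold linear representation makes sense over a division ring, and we use it there as well. The symbols $\FLin$ and $\chi_{\FLin}$ always refer to fields.

Reading vectors as linear forms turns a $t$-fold linear representation into a $t$-fold algebraic one. In characteristic $0$, taking differentials gives the converse~\cite[Proposition~2.8]{Kha}. We also use the Piff--Lindstr\"om theorem: a matroid that is algebraic over a field is algebraic over its prime field~\cite{Lin89}.

\begin{proposition}[Necessary conditions]\label{prop:necessary}
For every matroid $M$, the sets $\chi_{\FLin}(M)\cap\Primes$ and $\chi_{\FAlg}(M)\cap\Primes$ are recursively enumerable. If $0$ belongs to one of $\chi_{\FLin}(M)$ and $\chi_{\FAlg}(M)$, then it belongs to both, $\chi_{\FLin}(M)$ is cofinite, and $\chi_{\FAlg}(M)=\Primes\cup\{0\}$.
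\end{proposition}
\begin{proof}
Write a folded-linear representation as a block matrix. Its entries and the inverses of its nonzero minors generate a finitely generated algebra over the prime field. Reduction modulo a maximal ideal preserves all ranks and gives a representation over a finite extension of the prime field. Restriction of scalars then gives one, of larger degree, over the prime field itself. Hence $\chi_{\FLin}(M)\cap\Primes$ is enumerated by listing block matrices over the fields $\F_p$.

For a folded-algebraic representation in characteristic $p$, apply the Piff--Lindstr\"om theorem to the matroid of all packet coordinates. The representation is then described by a prime ideal in a polynomial ring over $\F_p$. Primality and the dimensions of elimination ideals are computable~\cite{GTZ}, so $\chi_{\FAlg}(M)\cap\Primes$ is enumerated by listing ideals.

If $0$ lies in either set, then $M$ is folded linear in characteristic $0$, and by the first paragraph it is represented by an integer block matrix. This matrix keeps all its ranks modulo all but finitely many primes. Finally, replace each column $(n_1,\dots,n_k)$ by the Laurent monomial $z_1^{n_1}\cdots z_k^{n_k}$, as in~\cite{Lin85} and~\cite[Lemma~3.2]{Kha}. Over every field, the transcendence degree of a set of monomials is the rational rank of their exponent vectors. Thus $M$ is folded algebraic over every field.
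\end{proof}

Our methods have several sources. Evans--Hrushovski~\cite{EH} coordinatized configurations in ordinary algebraic matroids by the endomorphism division rings of one-dimensional groups. That approach underlies the work of Cartwright--Varghese~\cite{CV} on algebraic characteristic sets and the undecidability theorem of Boege--Yashfe~\cite{BY}. The use of group configurations for packets is due to Khazaei~\cite{Kha}. A von Staudt construction for matrices, which produces a finite family of matroids from a system of equations, is given in~\cite{KPY}. We obtain a single matroid by adding generic parameters, a device familiar from Mn\"ev universality~\cite{LV} and, for groups, from the undecidability results of K\"uhne--Yashfe~\cite{KYc,KYe}. The simulation of counter machines in finite algebraic structures goes back to Gurevich~\cite{Gurevich}.

\section{The matroids \texorpdfstring{$M_R$}{MR}}\label{sec:MR}

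\subsection{Slope systems and their matroids}

\begin{definition}[Slope system]
A \emph{slope system} $\Sigma$ consists of a finite set $L$ of at least five \emph{slopes}, a distinguished slope $\infty\in L$, and finitely many \emph{constraints} of the forms
\begin{align*}
\mathsf A(a,b;c,d):&\quad \mu_a-\mu_b=\mu_c-\mu_d,\\
\mathsf M_o(a,b;c,d):&\quad (\mu_a-\mu_o)(\mu_b-\mu_o)^{-1}=(\mu_c-\mu_o)(\mu_d-\mu_o)^{-1}.
\end{align*}
The slopes occurring in one constraint are distinct elements of $L-\infty$. A \emph{solution} on a vector space $W$ is a family $\mu_m\in\End W$, $m\in L-\infty$, that satisfies the constraints and has $\mu_m-\mu_{m'}$ invertible whenever $m\ne m'$.
\end{definition}

The ground set of the matroid $M(\Sigma)$ is the disjoint union of $L$ and the following \emph{figures}. Its nontrivial lines are $L$ and the lines listed with the figures.
\begin{itemize}
\item For each $d\in L$ there is a \emph{fan with axis $d$}. It has a centre $q_*$ and points $q_m$ for $m\in L-d$. Its lines are the triples $\{q_*,q_m,m\}$ and the set $\{d\}\cup\{q_m:m\in L-d\}$.
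\item For each constraint there is a \emph{quadrangle} with points $q_1,q_2,q_3,q_4$. Its lines are
\[
\{q_1,q_2,\infty\},\quad\{q_1,q_3,a\},\quad\{q_2,q_3,b\},\quad\{q_1,q_4,c\},\quad\{q_2,q_4,d\},
\]
together with $\{q_3,q_4,\infty\}$ for $\mathsf A(a,b;c,d)$, or $\{q_3,q_4,o\}$ for $\mathsf M_o(a,b;c,d)$.
\end{itemize}
Two of these lines share at most one element, so they define a simple rank-three matroid. Any two points of one figure are collinear with a unique element of $L$, which we call their slope. No figure lies in a line.

There are at least five fan centres, and no three are collinear. Hence in every bipartition of the ground set one side is spanning. Since $M(\Sigma)$ is simple, it is $3$-connected.

A \emph{local representation of degree $n$} over a division ring $D$ is a family of subspaces $V_e$ of one $D$-vector space whose restriction to $L\cup\Phi$ is an $n$-fold linear representation of $M(\Sigma)|(L\cup\Phi)$ for every figure $\Phi$. Every folded-linear representation is a local one.

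For a family $(\mu_m)$, define maps $W\to W^2$ by $v_m=\binom{1}{\mu_m}$ and $v_\infty=\binom01$. A point $q$ of a figure will be given by a map $\pi_q:W\to W^2$. The corresponding subspaces of $W^2\oplus W$ are
\begin{equation}\label{eq:spaces}
V_m=\{(v_mw,0):w\in W\},\qquad V_q=\{(\pi_qw,w):w\in W\}.
\end{equation}
For two points $q,q'$ with slope $m$, the required incidence is
\begin{equation}\label{eq:incidence}
\pi_q-\pi_{q'}=v_m\gamma\qquad\text{for some invertible }\gamma\in\End W.
\end{equation}

\begin{lemma}[From representations to solutions]\label{lem:reptosol}
If $M(\Sigma)$ has a local representation of degree $n$ over $D$, then $\Sigma$ has a solution on an $n$-dimensional $D$-vector space.
\end{lemma}
\begin{proof}
Identify the span of $L$ with $W^2$, where $\dim_DW=n$, so that $V_\infty=0\oplus W$. Every other $V_m$ is a complement of $V_\infty$, hence the graph of some $\mu_m$. Distinct graphs meet trivially, so the differences $\mu_m-\mu_{m'}$ are invertible.

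Fix a quadrangle, and identify the span of $L$ and this quadrangle with $W^2\oplus W$. Each $V_q$ is a complement of $W^2$ and so has the form~\eqref{eq:spaces}. The intersection of $V_q+V_{q'}$ with $W^2$ is the image of $\pi_q-\pi_{q'}$. It contains the $n$-dimensional space of the slope of $q,q'$, which proves~\eqref{eq:incidence}.

Write $\pi_i=\pi_{q_i}$. There are invertible $\xi,\eta$ with $\pi_3-\pi_1=v_a\xi$ and $\pi_4-\pi_1=v_c\eta$. Since $\pi_1$ and $\pi_2$ have the same first component, $\pi_3-\pi_2=v_b\xi$ and $\pi_4-\pi_2=v_d\eta$. Thus
\[
\pi_3-\pi_4=v_a\xi-v_c\eta=v_b\xi-v_d\eta.
\]
If $q_3,q_4$ have slope $\infty$, then $\xi=\eta$, and the second components give $\mathsf A(a,b;c,d)$. If they have slope $o$, then $\pi_3-\pi_4=v_o(\xi-\eta)$. In that case $(\mu_a-\mu_o)\xi=(\mu_c-\mu_o)\eta$ and $(\mu_b-\mu_o)\xi=(\mu_d-\mu_o)\eta$, which give $\mathsf M_o(a,b;c,d)$.
\end{proof}

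\begin{lemma}[From solutions to representations]\label{lem:soltorep}
Let $\mu_m\in M_t(K)$ have invertible pairwise differences. Suppose that the constraints of type $\mathsf M$ hold, and that the two sides of each constraint of type $\mathsf A$ differ by a matrix of rank at most $\kappa$. Then, over a finitely generated purely transcendental extension of $K$, there is a subspace arrangement whose rank function differs from $t\,r_{M(\Sigma)}$ by at most $C\kappa$, where $C$ depends only on $\Sigma$. In particular, a solution on $K^t$ gives a $t$-fold linear representation.
\end{lemma}
\begin{proof}
Suppose first that $\kappa=0$. We begin by satisfying~\eqref{eq:incidence} in each figure.

For a fan with axis $d$, choose a surjection $\ell:K^{2t}\to K^t$ whose kernel is the image of $v_d$. Put $\pi_{q_*}=0$ and $\pi_{q_m}=v_m(\ell v_m)^{-1}$. A difference $\pi_{q_m}-\pi_{q_{m'}}$ is annihilated by $\ell$. It is injective because the images of $v_m$ and $v_{m'}$ meet trivially. So~\eqref{eq:incidence} holds.

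For a quadrangle put
\[
\pi_1=0,\qquad \pi_2=v_\infty(\mu_a-\mu_b),\qquad \pi_3=v_a,\qquad \pi_4=v_c\eta,
\]
where $\eta=1$ in type $\mathsf A$ and $\eta=(\mu_d-\mu_o)^{-1}(\mu_b-\mu_o)$ in type $\mathsf M$. Always $\pi_3-\pi_2=v_b$. In type $\mathsf A$ we have $\pi_3-\pi_4=v_\infty(\mu_a-\mu_c)$, and the constraint gives $\pi_4-\pi_2=v_d$. In type $\mathsf M$ the constraint gives $(\mu_c-\mu_o)\eta=\mu_a-\mu_o$. It follows that $\pi_4-\pi_2=v_d\eta$ and $\pi_3-\pi_4=v_o(1-\eta)$, where $1-\eta=(\mu_d-\mu_o)^{-1}(\mu_d-\mu_b)$ is invertible.

For every figure $\Phi$ take new indeterminates $\alpha_\Phi,\beta_\Phi$, and add $\binom{\alpha_\Phi I}{\beta_\Phi I}$ to each $\pi_q$ with $q\in\Phi$. This preserves~\eqref{eq:incidence}. Define subspaces by~\eqref{eq:spaces}. The ambient dimension is $3t$, so it suffices to check sets of at most three elements. If such a set contains two points of one figure, replace one of them by their slope. This changes neither the matroid closure nor, by~\eqref{eq:incidence}, the span. We may therefore assume that the set has at most one point in each figure.

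Sets with at most one point outside $L$ clearly have the correct rank. Next take a slope $m$ and points $q\in\Phi$, $q'\in\Phi'$ with $\Phi\ne\Phi'$. They span the whole space exactly when the block matrix $(v_m\mid\pi_q-\pi_{q'})$ is invertible. Up to sign, its determinant is monic of degree $t$ in $\beta_\Phi$ if $m\ne\infty$, and in $\alpha_\Phi$ if $m=\infty$. This also settles the pair $q,q'$. Finally, take points in three distinct figures. The homogeneous part of degree $2t$ of their block determinant is the $t$th power of the determinant with columns $(\alpha_\Phi,\beta_\Phi,1)$, which is nonzero. This completes the case $\kappa=0$.

For general $\kappa$, use the same formulas. The only identities that can fail are $\pi_4-\pi_2=v_d$ in type $\mathsf A$, with an error of rank at most $\kappa$. Each of the at most two replacements above then changes the dimension of a span by at most $\kappa$. So sets of size at most three have the correct rank up to $2\kappa$. Monotonicity extends the estimate to spanning sets. Submodularity extends it, with a larger constant, to subsets of a line.
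\end{proof}

\subsection{Encoding a ring}

The matrices in a representation of a ring need not have invertible differences. We therefore store each quantity as a difference of two slopes, each pair having its own generic origin.

\begin{proposition}[One matroid for each ring]\label{prop:ring}
From a finite presentation of a ring $R$ one can compute a slope system $\Sigma$ whose matroid $M_R=M(\Sigma)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item A local representation of $M_R$ of degree $n$ over a division ring $D$ gives a homomorphism $R\to\End_DW$ with $\dim_DW=n$.
\item A homomorphism $R\to M_t(K)$ gives a $t$-fold linear representation of $M_R$ over an extension of $K$.
\item Suppose that, for arbitrarily large $t$, the defining relations can be satisfied in $M_t(K)$ up to errors whose rank is bounded independently of $t$. Then $M_R$ is almost multilinear over $K$.
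\end{enumerate}
In particular, $\chi_{\FLin}(M_R)=\chi(R)$.
\end{proposition}
\begin{proof}
Introduce generators for all intermediate values in the relations, and copies of generators where needed. We may then assume that the generators are $x_1,\dots,x_k$ with $k\ge1$, and that every relation has one of the forms
\[
x_i=1,\qquad x_i=x_j,\qquad x_i+x_j=x_l,\qquad x_ix_j=x_l
\]
with distinct indices. Substitute $x_i=y_i-y_i'$, and call the symbols $y_i,y_i'$ \emph{letters}. Let $\mathcal G$ consist of $1$, the letters, and the products $yz$ of two letters with different indices. Each relation $\rho$ becomes
\begin{equation}\label{eq:signed}
\epsilon_1g_1+\dots+\epsilon_\ell g_\ell=0,
\end{equation}
with $\ell\ge3$, signs $\epsilon_j$, and distinct $g_j\in\mathcal G$.

\emph{The system.} Besides $\infty$, take slopes $[g,0]$ and $[g,g]$ for every $g\in\mathcal G$. For each product $g=yz$, add slopes $[g,1],[g,y],[g,z]$ and the constraints
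\begin{equation}\label{eq:product}
\mathsf A\bigl([g,h],[g,0];[h,h],[h,0]\bigr)\quad(h=1,y,z),\qquad
\mathsf M_{[g,0]}\bigl([g,g],[g,z];[g,y],[g,1]\bigr).
\end{equation}
For a relation $\rho$ as in~\eqref{eq:signed}, let $(a_j,b_j)=([g_j,g_j],[g_j,0])$ if $\epsilon_j=1$, and let it be the reversed pair otherwise. Add slopes $w_{\rho,1},\dots,w_{\rho,\ell}$ and the constraints
\begin{equation}\label{eq:cycle}
\mathsf A(w_{\rho,j+1},w_{\rho,j};a_j,b_{j+1})\qquad(1\le j\le\ell),
\end{equation}
with indices modulo $\ell$.

\emph{Proof of (i).} Lemma~\ref{lem:reptosol} gives a solution. Put $\delta_g=\mu_{[g,g]}-\mu_{[g,0]}$ and $\widehat g=\delta_g\delta_1^{-1}$, so that $\widehat1=1$. By~\eqref{eq:product}, $\delta_{yz}\delta_z^{-1}=\delta_y\delta_1^{-1}$, and hence $\widehat{yz}=\widehat y\,\widehat z$. Summing~\eqref{eq:cycle} over $j$ gives $\sum_j\epsilon_j\delta_{g_j}=0$, and hence $\sum_j\epsilon_j\widehat{g_j}=0$. Thus $x_i\mapsto\widehat{y_i}-\widehat{y_i'}$ respects every relation.

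\emph{Proof of (ii).} Regard the $x_i$ as matrices over $K$. Take independent scalar indeterminates $\tau_i,\sigma_g,\omega_\rho$, put $y_i=x_i+\tau_i$ and $y_i'=\tau_i$, and evaluate the members of $\mathcal G$ at these matrices. Set
\[
\mu_{[g,h]}=\sigma_g+h,\qquad
\mu_{w_{\rho,j}}=\omega_\rho-\mu_{b_j}+\sum_{i<j}\epsilon_ig_i\quad(1\le j\le\ell).
\]
Then~\eqref{eq:product} holds identically, as does~\eqref{eq:cycle} for $j<\ell$. For $j=\ell$, the constraint is equivalent to~\eqref{eq:signed}.

It remains to check the differences. Each $\mu_m$ is a matrix over $K(\tau)$ plus a scalar of the form $\sigma_g$ or $\omega_\rho-\sigma_{g_j}$. If two slopes have different scalars, their difference is a matrix over $K(\tau)$ plus a scalar transcendental over $K(\tau)$, and so is invertible. Since the $g_j$ in one relation are distinct, equal scalars occur only for two slopes $[g,h]$ and $[g,h']$. Here $h$ and $h'$ are distinct members of a set $\{0,1,y,z,yz\}$, where $y,z$ have indices $i\ne j$. Their leading homogeneous parts in $\tau$ are distinct members of $\{0,1,\tau_i,\tau_j,\tau_i\tau_j\}$. The leading part of $h-h'$ is therefore a nonzero scalar matrix, and $h-h'$ is invertible. Now apply Lemma~\ref{lem:soltorep}.

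\emph{Proof of (iii).} Give the auxiliary generators their defining values and repeat the construction in (ii). The differences remain invertible. Only the constraints~\eqref{eq:cycle} with $j=\ell$ can fail, and their errors have bounded rank. Lemma~\ref{lem:soltorep} gives arrangements with rank function $t\,r_{M_R}+O(1)$. Specialize the indeterminates in $\overline K$ so as to preserve all ranks, and restrict scalars from the resulting finite extension to $K$. This multiplies the rank function by a positive integer. Rescaling and letting $t\to\infty$ proves the claim.
\end{proof}

\section{Linearization at arbitrary folding degree}\label{sec:linearization}

\subsection{Closed fields and the group input}\label{subsec:closed}

Consider a $t$-fold algebraic representation. We may assume that its base field $F$ is algebraically closed, and work in a large algebraically closed extension $\mathbb U$. A \emph{closed field} is an algebraically closed intermediate field of finite transcendence degree over $F$, and $\dim$ denotes that degree. We write $AB$ for the algebraic closure of the compositum of $A$ and $B$. Closed fields are \emph{independent} if their dimensions add. We have $\dim(A\cap B)+\dim AB\le\dim A+\dim B$, so two independent closed fields meet in $F$. From now on $X_e$ denotes the closed field generated by the packet of $e$.

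The \emph{locus} of a point over an algebraically closed field is the smallest closed subvariety defined over that field that contains it. Loci are irreducible, and the locus over $F$ of an independent pair is the product of the two loci. An \emph{independent base extension} replaces $F$ by an algebraically closed extension that is independent of the closed fields under consideration, and adjoins it to each of them. This preserves dimensions and inclusions.

A \emph{point} is a closed field of dimension $t$. Three points are \emph{collinear} if they are pairwise independent and together have dimension $2t$. A \emph{quadrilateral} is a tuple $(A,B,C,X,Y,Z)$ of points of total dimension $3t$ in which
\[
(A,B,C),\qquad(A,X,Y),\qquad(B,X,Z),\qquad(C,Y,Z)
\]
are collinear. Every other triple generates all six points and is therefore independent. Thus a quadrilateral is a $t$-fold algebraic representation of $M(K_4)$.

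We use Hrushovski's group configuration theorem~\cite[Theorem~5.4.5 and Remark~5.4.10]{Pillay} in the following form. The version for algebraic groups with hypotheses on dimensions alone is explained in~\cite[Section~2.2]{BY}.

\begin{theorem}[Group configuration]\label{thm:group}
Let $(A,B,C,X,Y,Z)$ be a quadrilateral. After an independent base extension, there are a connected algebraic group $G$ of dimension $t$ over $F$ and elements $b\in G(B)$, $c\in G(C)$, each generic over $F$, such that $bc\in G(A)$.
\end{theorem}

\subsection{Projection and commutativity}\label{subsec:projection}

\begin{lemma}[Projection]\label{lem:projection}
For every quadrilateral $(A,B,C,X,Y,Z)$ and every algebraic group $G$ over $F$,
\[
G(A)\cap G(B)G(C)=G(A)\cap G(X)G(Y).
\]
\end{lemma}
\begin{proof}
Since $(A,X,Y,B,C,Z)$ is also a quadrilateral, one inclusion suffices. Let $a=bc$ with $a\in G(A)\subseteq G(XY)$, $b\in G(B)\subseteq G(XZ)$, and $c\in G(C)\subseteq G(YZ)$. We specialize $Z$ into $F$ while fixing $XY$.

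Let $z$ be a transcendence basis of $Z$ over $F$. It is algebraically independent over $XY$. Choose affine charts of $G$ over $F$ containing $b$ and $c$. There are nonzero $f\in X[z]$ and $g\in Y[z]$ such that the coordinates of $b$ are integral over $X[z,1/f]$ and those of $c$ are integral over $Y[z,1/g]$. Let $T\subseteq\mathbb U$ be the ring generated by these coordinates over $T_0=(XY)[z,1/(fg)]$. Then $a,b,c\in G(T)$. The equality $a=bc$ holds in $G(T)$, because $G(T)\to G(\mathbb U)$ is injective.

Choose $z_0\in F^t$ with $f(z_0)g(z_0)\ne0$. Evaluation at $z_0$ is a homomorphism $T_0\to XY$. Since $T$ is integral over $T_0$ and $XY$ is algebraically closed, it extends to $\theta:T\to XY$. The coordinates of $\theta(b)$ are algebraic over $X$, and those of $\theta(c)$ are algebraic over $Y$. Hence $a=\theta(a)=\theta(b)\theta(c)\in G(X)G(Y)$.
\end{proof}

The next lemma takes the place of the abelian group configuration theorem~\cite[Theorem~C.1]{BHM}.

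\begin{lemma}[Commutativity]\label{lem:commutative}
Let $B,C$ be independent closed fields, let $G$ be a connected algebraic group over $F$, and let $b\in G(B)$ and $c\in G(C)$ be generic over $F$. If $bc\in G(C)G(B)$, then $G$ is commutative.
\end{lemma}
\begin{proof}
Write $bc=c'b'$ with $b'\in G(B)$ and $c'\in G(C)$. By independence, this identity holds on the product of the loci of $(b,b')$ and $(c,c')$ over $F$. Choose $F$-points $(b_0,b_0')$ and $(c_0,c_0')$ of these loci. From $bc=c'b'$ and $b_0c=c'b_0'$ we get
\[
c^{-1}(b_0^{-1}b)c=(b_0')^{-1}b'.
\]
The same equation holds with $c_0$ in place of $c$. So $b_0^{-1}b$ commutes with $cc_0^{-1}$. This pair is generic in $G\times G$.
\end{proof}

\subsection{One division ring for the whole matroid}

Call a connected commutative algebraic group \emph{elementary} if it has positive dimension and all its proper closed subgroups are finite. Every connected commutative group of positive dimension has an elementary quotient: divide by a maximal proper closed connected subgroup. By Chevalley's structure theorem, an elementary group $H$ is $\mathbb G_a$, $\mathbb G_m$, or a simple abelian variety. Its nonzero endomorphisms are surjective with finite kernel, and $\End H$ has a division ring of fractions $D$. The possibilities are:
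\begin{itemize}
\item a finite-dimensional division algebra over $\mathbb Q$, if $H$ is $\mathbb G_m$ or an abelian variety;
\item the field $F$, if $H=\mathbb G_a$ in characteristic $0$;
\item the Ore division ring $F(\phi)$ of the skew polynomial ring $F[\phi]$, where $\phi c=c^p\phi$ for $c\in F$, if $H=\mathbb G_a$ in characteristic $p$.
\end{itemize}
We call these division rings \emph{admissible}. The characteristic of $D$ is $0$ or that of $F$.

\begin{theorem}[Linearization]\label{thm:linear}
If $M(\Sigma)$ is $t$-fold algebraic in characteristic $c$, then it has a local representation of degree $n$, with $1\le n\le t$, over an admissible division ring of characteristic $0$ or $c$.
\end{theorem}
\begin{proof}
For an algebraic group $G$ over $F$ and distinct collinear elements $e,f,g$, put
\[
\cR_G(e;f,g)=G(X_e)\cap G(X_f)G(X_g).
\]
In naming quadrilaterals we identify $e$ with $X_e$.

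\emph{The line $L$.} Let $m,m',d$ be distinct slopes. The fan with axis $d$ supplies the quadrilateral $(m,m',d,q_*,q_m,q_{m'})$. Lemma~\ref{lem:projection} gives $\cR_G(m;m',d)=\cR_G(m;q_*,q_m)$, which does not depend on $m'$. Taking inverses shows that $\cR_G(m;d,m')$ does not depend on $m'$ either. Any two ordered pairs of distinct elements of $L-m$ are linked by changing one entry at a time. Hence
\begin{equation}\label{eq:pairfree}
\cR_G(m;m',d)\text{ is independent of the ordered pair }(m',d).
\end{equation}

Apply Theorem~\ref{thm:group} to one of these quadrilaterals, and work over the extended base from now on. By~\eqref{eq:pairfree} and Lemma~\ref{lem:commutative}, the resulting group is commutative. Let $H$ be an elementary quotient of it, with division ring $D$. The image in $H$ of the product $bc$ from Theorem~\ref{thm:group} is generic. Thus one of the sets $\cR_H(m;m',d)$ is strictly larger than $H(F)$.

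\emph{The subspaces.} For a closed field $A$, and for $A=\mathbb U$, put $\cV(A)=H(A)/H(F)$. A nonzero endomorphism of $H$ is surjective on $H(A)$. It is injective on $\cV(A)$, because its fibres over $F$-points are finite and so consist of $F$-points. Hence $\cV(\mathbb U)$ is a $D$-vector space and each $\cV(A)$ is a subspace. If $A$ and $B$ are independent, then $\cV(A)\cap\cV(B)=0$. Consequently, independent closed fields give a direct sum of subspaces. Put
\[
W(e;f,g)=\cR_H(e;f,g)/H(F)=\cV(X_e)\cap\bigl(\cV(X_f)+\cV(X_g)\bigr).
\]

We claim that, as $\{e,f,g\}$ ranges over the collinear triples that meet $L$, this subspace depends only on $e$. Let $q,q',q''$ be noncollinear points of one figure. Let $m,m',m''$ be the slopes of the pairs $qq'$, $qq''$, $q'q''$. Both $(m,q,q',m',m'',q'')$ and $(q,q',m,q'',m',m'')$ are quadrilaterals, so
\[
W(m;q,q')=W(m;m',m''),\qquad W(q;q',m)=W(q;q'',m').
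\]
Every line of a figure misses some point of that figure. The first equality and~\eqref{eq:pairfree} therefore prove the claim for $e\in L$, and the second proves it for $e\notin L$. Denote the common value by $W_e$.

Let $\{e,f,g\}$ be a collinear triple meeting $L$. Every $w\in W_e$ is $w'+w''$ with $w'\in\cV(X_f)$ and $w''\in\cV(X_g)$. The same equation shows that $w'\in W_f$ and $w''\in W_g$. By symmetry,
\[
W_e\oplus W_f=W_e\oplus W_g=W_f\oplus W_g.
\]
It follows that all the $W_e$ have the same dimension $n$, and $n\ge1$ by the choice of $H$. Every nontrivial line contains a slope, so the spaces on a line lie in the sum of any two of them. The spaces on $L\cup\Phi$ lie in the sum of those of two slopes and one point of $\Phi$. Independent sets give direct sums. Hence $(W_e)$ is a local representation, provided that $n$ is finite.

\emph{The bound $n\le t$.} We use the standard stabilizer argument; compare~\cite{Ziegler}. Lift any $t+1$ elements of $W(e;f,g)$ to a point $a\in H^{t+1}(X_e)$. Then $a=b+b'$ with $b\in H^{t+1}(X_f)$ and $b'\in H^{t+1}(X_g)$. These three points are pairwise independent, and any two determine the third. So their loci $\mathcal A,\mathcal B,\mathcal B'$ over $F$ have the same dimension, which is at most $t$. Independence gives $\mathcal B+\mathcal B'\subseteq\mathcal A$, and hence $\mathcal B+\beta=\mathcal A$ for every $\beta\in\mathcal B'$. The stabilizer of $\mathcal A$ therefore contains $\mathcal B'-\mathcal B'$. Its identity component $N$ has dimension at least $\dim\mathcal A$, so $\mathcal A$ is a translate of $N$ by an $F$-point.

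Since $\dim N\le t$, the group $H^{t+1}/N$ has an elementary quotient $H'$. Some factor $H$ maps onto $H'$ by an isogeny. There is then also an isogeny $H'\to H$: in the affine cases $H'\cong H$, and isogeny of abelian varieties is symmetric. We obtain a nonzero homomorphism $H^{t+1}\to H$ that vanishes on $N$ and thus sends $a$ into $H(F)$. Its components give a nontrivial $D$-linear relation among the chosen $t+1$ elements.
\end{proof}

\subsection{Returning to a field}

\begin{lemma}[Specialization]\label{lem:special}
Let $R$ be a finitely generated ring, let $D$ be admissible, and let $R\to\End_DW$ be a homomorphism with $1\le\dim_DW<\infty$. Then $\operatorname{char}D\in\chi(R)$.
\end{lemma}
\begin{proof}
Only $D=F(\phi)$ needs an argument. Embed it in the skew Laurent series ring $F((\phi))$. A basis of $W$ identifies $\End_DW$ with $M_n(D^{\mathrm{op}})$. Write the matrix entries of the generators of $R$ as $\beta^{-1}\alpha$ with $\alpha,\beta\in F[\phi]$. Let $A_0\subseteq F$ be the ring generated by the coefficients of these finitely many polynomials and by the inverses of the lowest nonzero coefficients of the $\beta$. Let $A$ be its perfect closure in $F$. Expanding each $\beta^{-1}$ as a geometric series shows that all entries lie in $A((\phi))$.

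The finitely generated $\F_p$-algebra $A_0$ maps onto a finite field $\F_{p^d}$. This map extends to $A$ and commutes with Frobenius, so it induces a homomorphism $A((\phi))\to\F_{p^d}((\phi))$. The target has dimension $d^2$ over its central subfield $\F_p((\phi^d))$. Thus $R$ maps to a nonzero finite-dimensional algebra over a field of characteristic $p$. Compose with the regular representation of that algebra.
\end{proof}

\begin{corollary}[Transfer from rings to matroids]\label{cor:transfer}
Let $R$ be finitely presented. If $0\notin\chi(R)$, then $\chi_{\FAlg}(M_R)=\chi(R)$. If $0\in\chi(R)$, then $\chi_{\FAlg}(M_R)=\Primes\cup\{0\}$.
\end{corollary}
\begin{proof}
We have $\chi(R)=\chi_{\FLin}(M_R)\subseteq\chi_{\FAlg}(M_R)$. If $c\in\chi_{\FAlg}(M_R)$, then Theorem~\ref{thm:linear}, Proposition~\ref{prop:ring}(i), and Lemma~\ref{lem:special} put $0$ or $c$ in $\chi(R)$. This proves the first statement. The second follows from Proposition~\ref{prop:necessary}.
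\end{proof}

\section{Prescribing the characteristic}\label{sec:machine}

\subsection{Forcing an operator to be nonzero}

A computation will start from one nonzero vector. We need equations that force an operator $s$ to be nonzero while allowing it to have rank one. We use a relation of Baumslag--Solitar type; a related obstruction to finite dimension appears in~\cite{KPY}. Consider the following equations in $s$ and new variables $x,\bar x,g,\bar g,y,l,r$:
\begin{equation}\label{eq:gadget}
x\bar x=g\bar g=1,\qquad y^2=y,\qquad xy=(1-y)x,\qquad gx\bar g-x^2=lsr.
\end{equation}

\begin{lemma}[Nonvanishing]\label{lem:gadget}
Let $K$ be a field and $t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Every solution of~\eqref{eq:gadget} in $M_t(K)$ has $s\ne0$.
\item If $t$ is even, all equations but the last have a solution in $M_t(K)$ for which $gx\bar g-x^2$ has rank one. Hence every nonzero $s\in M_t(K)$ extends to a solution of~\eqref{eq:gadget}.
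\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s=0$. Then $x$ and $x^2$ are conjugate, so their centralizers have the same dimension. The first is contained in the second, and so they are equal. The equation $xyx^{-1}=1-y$ shows that $y$ commutes with $x^2$. It therefore commutes with $x$, which gives $y=1-y$. Multiplying by $y$ gives $y=0$, and then $1=0$. This proves (i).

For (ii), let $x$ be the permutation matrix of $j\mapsto j+1$ on $\mathbb Z/t$, and let $y$ project onto the even coordinates. The permutation $x^2$ has two cycles. If the transposition $\tau$ joins them, then $x^2\tau$ is a $t$-cycle and equals $gxg^{-1}$ for some permutation matrix $g$. The matrix $gxg^{-1}-x^2=x^2(\tau-1)$ has rank one. Every rank-one matrix has the form $lsr$ when $s\ne0$.
\end{proof}

\subsection{Running a machine on the characteristic}

A \emph{counter machine} has $k\ge1$ counters with values in $\mathbb N$ and a finite set $Q$ of states, including an initial state $q_0$ and a halting state. Each nonhalting state $q$ carries one of two instructions:
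\begin{itemize}
\item \emph{increment}: add $1$ to counter $i$ and go to $q'$;
\item \emph{test}: if counter $i$ is zero, go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
On input $n$ the machine starts in the configuration $(q_0;n,0,\dots,0)$. Counter machines compute all partial recursive functions, so every recursively enumerable set is the halting set of one~\cite{Minsky}. We always include a clock counter that is incremented after each original instruction. Then the supremum $b(n)$ of the counter values in the run on $n$ is finite exactly when that run halts.

Given such a machine, define a ring $R$ with generators
\[
a_i,d_i\ (1\le i\le k),\qquad u,u',h,h',z,\qquad e_q\ (q\in Q\cup\{*\}),\qquad s,
\]
and the further variables of~\eqref{eq:gadget}. The operators $a_i,d_i$ will raise and lower counter $i$. The extra state $*$ will load the characteristic into the first counter. Write $\beta:q\to q'$ for the equation $e_{q'}\beta e_q=\beta e_q$. The relations of $R$ are~\eqref{eq:gadget} and the following.
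\begin{enumerate}[label=(R\arabic*)]
\item $a_i$ and $d_i$ commute with $u,h,z$, and with $a_j,d_j$ for $j\ne i$.
\item $hu=u(h+1)$, \ $zh=0$, \ $h'h=1-z$.
\item $e_*s=s$, \ $hs=0$, \ and $d_is=0$ for all $i$.
\item $d_1a_1e_*=u'ue_*=e_*$, \ $(1-z)ua_1:*\to*$, \ $zua_1:*\to q_0$.
\item For an increment instruction at $q$: \ $d_ia_ie_q=e_q$ \ and \ $a_i:q\to q'$.
\item For a test instruction at $q$: \ $(1-a_id_i):q\to q'$ \ and \ $d_i:q\to q''$.
\end{enumerate}

\begin{lemma}[Modules give halting runs]\label{lem:sound}
Let $R$ act linearly on a finite-dimensional vector space $V$ over a division ring $D$, with $s\ne0$. Then $D$ has prime characteristic $p$, and $b(p)<\dim_DV$. In particular, the machine halts on $p$.
\end{lemma}
\begin{proof}
Define
\[
V_{i,0}=\ker d_i,\qquad V_{i,n+1}=\{v\in V:a_id_iv=v,\ d_iv\in V_{i,n}\}.
\]
These subspaces are preserved by every operator that commutes with $a_i$ and $d_i$. A nonzero $v\in V_{i,n}$ satisfies $d_i^nv\ne0=d_i^{n+1}v$. The vectors $v,d_iv,\dots,d_i^nv$ are then independent, so $n<\dim V$.

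Say that $v$ \emph{encodes} $(q;n_1,\dots,n_k)$ if $v\ne0$, $e_qv=v$, and $v\in V_{i,n_i}$ for all $i$. All counters in an encoded configuration are less than $\dim V$.

Suppose that $v$ encodes a configuration with a nonhalting state $q\in Q$. If the instruction increments counter $i$, then $d_ia_iv=v$ by (R5). Hence $a_iv$ is a nonzero element of $V_{i,n_i+1}$, and it encodes the next configuration. If the instruction tests counter $i$ and $n_i=0$, then $v=(1-a_id_i)v$ encodes the next configuration by (R6). If instead $n_i>0$, then $d_iv$ does. In each case the other counters are preserved by (R1).

Choose a nonzero $v_0$ in the image of $s$, and put $v_{n+1}=ua_1v_n$. By (R1)--(R3), $hv_n=nv_n$ for all $n$, and $v_0$ encodes $(*;0,\dots,0)$. Suppose that $v_n$ encodes $(*;n,0,\dots,0)$. By (R1) and (R4), $d_1v_{n+1}=uv_n\ne0$, and $v_{n+1}$ has counter values $(n+1,0,\dots,0)$. If $n+1\ne0$ in $D$, then $zh=0$ gives $zv_{n+1}=0$, so $v_{n+1}$ encodes $(*;n+1,0,\dots,0)$. If $n+1=0$ in $D$, then $h'h=1-z$ gives $zv_{n+1}=v_{n+1}$, so $v_{n+1}$ encodes $(q_0;n+1,0,\dots,0)$.

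Since encoded counters are bounded, $D$ has prime characteristic $p$, and $v_p$ encodes the initial configuration on input $p$. Every configuration of that run is therefore encoded, which gives $b(p)<\dim V$.
\end{proof}

\begin{lemma}[Halting runs give modules]\label{lem:complete}
If the machine halts on the prime $p$, then $p\in\chi(R)$.
\end{lemma}
\begin{proof}
Choose an odd integer $N>b(p)$. Let $V$ be the $\F_p$-vector space with basis $[j;\mathbf n]$, where $j\in\F_p$ and $\mathbf n\in\{0,\dots,N\}^k$. Let $a_i$ and $d_i$ raise and lower $n_i$ by one, giving zero when the result is out of range. Let $u$ raise $j$ by one, and put $u'=u^{-1}$. Let $h$ multiply $[j;\mathbf n]$ by $j$. Let $h'$ multiply it by $j^{-1}$ if $j\ne0$, and by $0$ otherwise.

The other operators in (R1)--(R6) are coordinate projections. The operator $z$ keeps the basis vectors with $j=0$, and $s$ keeps $[0;0,\dots,0]$. The operator $e_*$ keeps $[n;n,0,\dots,0]$ for $0\le n<p$. For $q\in Q$, the operator $e_q$ keeps those $[0;\mathbf n]$ for which $(q;\mathbf n)$ occurs in the run on $p$.

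Relations (R1)--(R3) are immediate. The operator $d_ia_i$ fixes every basis vector with $n_i<N$, and $1-a_id_i$ projects onto those with $n_i=0$. So (R4) describes the loading of $p$, while (R5) and (R6) say that the run is closed under its instructions. Finally, $s\ne0$ and $\dim V=p(N+1)^k$ is even, so Lemma~\ref{lem:gadget}(ii) supplies the remaining generators.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Choose a machine that halts on a prime $p$ exactly when $p\in S$. Let it first compute $f(p)$ in spare counters, so that $b(p)\ge f(p)$. Let $R$ be its ring and put $M=M_R$. By Lemma~\ref{lem:complete} and Proposition~\ref{prop:ring},
\[
S\subseteq\chi_{\FLin}(M)\subseteq\chi_{\FAlg}(M).
\]

Suppose that $M$ is $t$-fold algebraic in characteristic $c$. By Theorem~\ref{thm:linear} and Proposition~\ref{prop:ring}(i), $R$ acts on a space $W$ with $1\le\dim_DW\le t$, where $D$ is admissible of characteristic $0$ or $c$. If $s$ acted as zero, then Lemma~\ref{lem:special}, applied to $R/(s)$, would contradict Lemma~\ref{lem:gadget}(i). So Lemma~\ref{lem:sound} applies. It shows that $\operatorname{char}D$ is a prime in $S$. Hence $c=\operatorname{char}D\in S$ and $t>b(c)\ge f(c)$. This proves (i) and (ii).

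For (iii), take any field and any even dimension. Choose $x,\bar x,g,\bar g,y$ as in Lemma~\ref{lem:gadget}(ii), put $z=1$, and set every other generator equal to zero. All relations of $R$ hold except the last one in~\eqref{eq:gadget}, whose error has rank one. Apply Proposition~\ref{prop:ring}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Proposition~\ref{prop:necessary} gives necessity, and Theorem~\ref{thm:real} realizes the recursively enumerable sets of primes. Let $S$ be cofinite with $0\in S$, and let $n$ be the product of the primes outside $S$. The ring $R=\mathbb Z[x]/(nx-1)$ has $\chi(R)=S$. Hence $\chi_{\FLin}(M_R)=S$, and $\chi_{\FAlg}(M_R)=\Primes\cup\{0\}$ by Corollary~\ref{cor:transfer}.
\end{proof}

Folded linearity and algebraicity are known to be undecidable~\cite{KYc,BY}. The construction gives the same conclusion for folded algebraicity, even when almost-entropicity is given in advance.

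\begin{corollary}[Undecidability within $\AEnt$]
No algorithm decides whether a given $3$-connected rank-three almost-entropic matroid is folded algebraic.
\end{corollary}
\begin{proof}
Given a program, form a counter machine that ignores its input and runs that program. The matroid $M_R$ is computable from the machine. By the proof of Theorem~\ref{thm:real}, it is always almost entropic, and it is folded algebraic exactly when the program halts.
\end{proof}

\section{An eleven-element almost-entropic separation}\label{sec:eleven}

We prove characteristic rigidity for two small matroids of rank four and then apply Khazaei's welding to them. Neither matroid has a three-point line, so the quadrilaterals must first be constructed inside the field. We keep the conventions of Section~\ref{subsec:closed}. For folding degree one, closely related matroids were treated by Lindstr\"om~\cite{Lin85} and by Grund~\cite{Grund}. Building on Larson--Le~\cite{LL}, Grund also glues duals of Fano-type matroids along a basis, in order to study algebraic duality.

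\subsection{Recovering diagonal points}

The first lemma is the Ingleton--Main lemma~\cite{IM} for packets.

\begin{lemma}[Three lines]\label{lem:three}
Let $L_1,L_2,L_3$ be closed fields of dimension $2t$, with $\dim L_iL_j=3t$ for $i\ne j$ and $\dim L_1L_2L_3=4t$. Then the three pairwise intersections coincide and have dimension $t$.
\end{lemma}
\begin{proof}
Let $z$ be a transcendence basis of $L_3$. Its loci over $L_1$, $L_2$, and $L_1L_2$ are irreducible of dimension $t$. The last is contained in the other two, so all three coincide. The smallest field of definition of this variety lies in $T=L_1\cap L_2$. Hence $\dim L_3T\le t+\dim T$. Submodularity gives $\dim T\le t$. Since $\dim L_3=2t$, we conclude that $\dim T=t$ and $T\subseteq L_3$. The statement follows by symmetry.
\end{proof}

\begin{lemma}[Diagonal points]\label{lem:diagonal}
Let $P_1,P_2,P_3,P_{123}$ be points of total dimension $3t$, any three of which are independent. Suppose that $P_{ij}=P_iP_j\cap P_kP_{123}$ is a point whenever $\{i,j,k\}=\{1,2,3\}$.
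\begin{enumerate}[label=(\roman*)]
\item After an independent base extension, there are a connected commutative algebraic group $G$ of dimension $t$ over $F$ and generic elements $x_1\in G(P_1)$, $x_2\in G(P_2)$ with $x_1+x_2\in G(P_{12})$.
\item Let $G$ be a commutative algebraic group over $F$, and let $x_1\in G(P_1)$, $x_2\in G(P_2)$ satisfy $x_1+x_2\in G(P_{12})$. Then there is $x_3\in G(P_3)$ such that $x_I:=\sum_{i\in I}x_i$ lies in $G(P_I)$ for every nonempty $I\subseteq\{1,2,3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P_{ij}\subseteq P_kP_{123}$, the point $P_{ij}$ is independent of $P_i$ and of $P_j$. Since $P_{ij}\subseteq P_iP_j$, it is independent of $P_k$ and of $P_{123}$. Hence $(P_{ij},P_i,P_j)$ and $(P_{ij},P_k,P_{123})$ are collinear. We obtain the quadrilaterals
\[
(P_{12},P_1,P_2,P_{123},P_3,P_{23}),\qquad (P_{12},P_2,P_1,P_{123},P_3,P_{13}).
\]
By Lemma~\ref{lem:projection}, every algebraic group $G$ satisfies
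\begin{equation}\label{eq:swap}
G(P_{12})\cap G(P_1)G(P_2)=G(P_{12})\cap G(P_{123})G(P_3)=G(P_{12})\cap G(P_2)G(P_1).
\end{equation}
The intersections defining the $P_{ij}$ always have dimension at most $t$, so the hypotheses survive an independent base extension. Part (i) now follows from Theorem~\ref{thm:group}, equation~\eqref{eq:swap}, and Lemma~\ref{lem:commutative}.

For (ii), equation~\eqref{eq:swap} gives $x_3\in G(P_3)$ with $x_{123}\in G(P_{123})$. Then $x_i+x_j=x_{123}-x_k$ lies in $G(P_iP_j)\cap G(P_kP_{123})=G(P_{ij})$.
\end{proof}

\subsection{Two rigid matroids of rank four}

Let $e_1,\dots,e_4$ be the standard basis vectors, and put $e_I=\sum_{i\in I}e_i$. The dual Fano matroid and the matroid $T_8$ are represented by
\begin{align*}
F_7^*:&\quad e_1,e_2,e_3,e_4,e_{123},e_{124},e_{134}&&\text{over }\F_2,\\
T_8:&\quad e_1,e_2,e_3,e_4,e_{123},e_{124},e_{134},e_{234}&&\text{over }\F_3.
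\end{align*}

\begin{proposition}[Rigidity of $F_7^*$ and $T_8$]\label{prop:rigid}
We have $\chi_{\FAlg}(F_7^*)=\{2\}$ and $\chi_{\FAlg}(T_8)=\{3\}$.
\end{proposition}
\begin{proof}
The displayed vectors show that these characteristics occur. Conversely, take a $t$-fold algebraic representation, and let $P_I$ be the point representing $e_I$. In each case we find a generic element $x_1$ of a connected commutative group $G$ of dimension $t$ with $px_1\in G(F)$, for $p=2$ or $p=3$ respectively. As in~\cite[Section~4]{Kha}, this suffices. Multiplication by $p$ is then constant on $G$, so its differential $p\cdot\mathrm{id}$ vanishes on a nonzero tangent space, and $\operatorname{char}F=p$.

\emph{The matroid $F_7^*$.} Over $\F_2$, the pairwise sums of $e_4,e_{124},e_{134}$ are $e_{12},e_{13},e_{23}$. Let $\{i,j,k\}=\{1,2,3\}$, and consider the pairs $\{e_i,e_j\}$ and $\{e_k,e_{123}\}$ together with the pair from $\{e_4,e_{124},e_{134}\}$ whose sum is $e_{ij}$. They span three projective lines through $e_{ij}$, and together they span $\F_2^4$. Lemma~\ref{lem:three} shows that $P_{ij}=P_iP_j\cap P_kP_{123}$ is a point contained in $\Pi=P_4P_{124}P_{134}$. Take $G,x_1,x_2,x_3$ from Lemma~\ref{lem:diagonal}. Then
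\[
2x_1=x_{12}+x_{13}-x_{23}\in G(P_1)\cap G(\Pi).
\]
The vector $e_1$ is not in the span of $e_4,e_{124},e_{134}$. So $P_1$ is independent of $\Pi$, and $2x_1\in G(F)$.

\emph{The matroid $T_8$.} Let $\{i,j,k,l\}=\{1,2,3,4\}$. The pairs $\{e_i,e_j\}$, $\{e_k,e_{ijk}\}$, $\{e_l,e_{ijl}\}$ span three projective lines through $e_{ij}$, and together they span $\F_3^4$. By Lemma~\ref{lem:three}, the fields $P_iP_j$, $P_kP_{ijk}$, $P_lP_{ijl}$ meet pairwise in one point $P_{ij}$. Thus Lemma~\ref{lem:diagonal} applies to every triple of indices, with these same six points.

Take $G,x_1,x_2$ from part (i) of that lemma. Part (ii) gives $x_3,x_4$ such that $x_I\in G(P_I)$ whenever $I$ is a nonempty subset of $\{1,2,3\}$ or of $\{1,2,4\}$. For $i\in\{1,2\}$, apply part (ii) to $x_i,x_3$ and the indices $i,3,4$. It gives $x_4'\in G(P_4)$ with $x_i+x_4'\in G(P_{i4})$ and $x_i+x_3+x_4'\in G(P_{i34})$. Now $x_4-x_4'\in G(P_4)\cap G(P_{i4})=G(F)$, so $x_{i34}\in G(P_{i34})$ as well. With $\Pi=P_{123}P_{124}P_{134}P_{234}$, we obtain
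\[
3x_1=x_{123}+x_{124}+x_{134}-2x_{234}\in G(P_1)\cap G(\Pi).
\]
Over $\F_3$ the four vectors $e_{ijk}$ have coordinate sum zero, and $e_1$ does not. So $P_1$ is independent of $\Pi$, and $3x_1\in G(F)$.
\end{proof}

\subsection{The 11-element witness}

We need the following case of Khazaei's welding~\cite[Proposition~5.2 and its proof]{Kha}. It rests on Mat\'u\v{s}'s theorem that $\AEnt$ is closed under minors and principal extensions~\cite{Mat18}.

\begin{proposition}[Welding along a basis]\label{prop:weld}
Let $M_1,M_2$ be almost-entropic matroids whose ground sets $E_1,E_2$ meet in a common basis $B$. There is an almost-entropic matroid of rank $|B|$ on $E_1\cup E_2$ that restricts to $M_1$ and to $M_2$. On sets $A$ disjoint from $B$, its rank is
\[
\min_{J\subseteq B}\bigl(r_{M_1}((A\cap E_1)\cup J)+r_{M_2}((A\cap E_2)\cup J)-|J|\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
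Let $C_{11}$ be the welding of $F_7^*$ and $T_8$ along $B=\{e_1,e_2,e_3,e_4\}$, with all other elements kept distinct. It is almost entropic of rank four and has $7+8-4=11$ elements. By Proposition~\ref{prop:rigid}, its restrictions give $\chi_{\FAlg}(C_{11})\subseteq\{2\}\cap\{3\}=\varnothing$.

Both factors are simple. For a pair with one element outside $B$ from each factor, the term indexed by $J$ in the rank formula is $2$ if $J=\varnothing$, is $3$ if $|J|=1$, and is at least $|J|$ in general. Hence $C_{11}$ is simple.

In $T_8$, any three elements are independent and any five are spanning. Let $(U,V)$ be a partition of $E(C_{11})$ with $|U|,|V|\ge k$, where $k\in\{1,2\}$. If one side contains five elements of $T_8$, then $r(U)+r(V)\ge4+k$ by simplicity. Otherwise each side contains four, and $r(U)+r(V)\ge6$. So there is no $k$-separation, and $C_{11}$ is $3$-connected.
\end{proof}

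\section{Discussion}

Away from characteristic zero, the only restriction on a folded-algebraic or folded-linear characteristic set is that its members can be listed by an algorithm. Rank three and $3$-connectivity impose no further restriction. The least folding degree in characteristic $p$ can be made to exceed any given computable function of $p$.

Two problems are not settled here. Every matroid on at most seven elements is linear~\cite{Oxley}, so the least size of a matroid in $\AEnt\setminus\FAlg$ now lies between $8$ and $11$; we do not know its exact value. Also, our simulation stores a whole computation in the folding degree. It therefore does not determine which sets of primes are characteristic sets of ordinary algebraic matroids.

\end{document}
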